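\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pk}{\mathbb{P}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\w}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\tchi}{\widetilde\chi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp continuity for a Monge-Amp\`ere operator]
{Sharp continuity theorems for a Monge-Amp\`ere operator on singular plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the generalized Monge-Amp\`ere operator studied by Andersson, B\l ocki and Wulcan to be continuous along all sequences lying between two given barriers. For analytic singularities and barriers that are convex functions of the limit, the condition reduces to one integral on the real line. We also prove continuity along Demailly's Bergman kernel approximation of any function with analytic singularities, which answers a question of those authors.
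\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\C^n$. A plurisubharmonic (psh) function $u\not\equiv-\infty$ in $\Omega$ has \emph{analytic singularities} if near each point
\begin{equation}\label{as}
u=c\log|F|+b
\end{equation}
for a constant $c\ge0$, a holomorphic tuple $F=(f_1,\dots,f_N)$ and a bounded function $b$. Its \emph{singular set} is $Z=\{u=-\infty\}$. Let $T_k$ denote the non-pluripolar $k$th power of $dd^cu$, that is, the trivial extension across $Z$ of the Bedford-Taylor current. Andersson and Wulcan \cite{AW} proved that $T_k$ and $uT_k$ have locally finite mass, and set
\begin{equation}\label{def}
(dd^cu)^k:=dd^c(uT_{k-1}).
\end{equation}
For $k>\operatorname{codim}Z$ this operator is not continuous along arbitrary decreasing sequences.

By a \emph{cutoff sequence} we mean a sequence of bounded nondecreasing convex functions $\chi_j$ on $(-\infty,0)$ with $\chi_j(t)\ge t$ and $\chi_j(t)\to t$. The main theorem of Andersson, B\l ocki and Wulcan \cite[Theorem~1.1]{ABW} says that for negative $u$ and decreasing cutoff sequences
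\begin{equation}\label{abw}
\big(dd^c(\chi_j\circ u)\big)^k\longrightarrow(dd^cu)^k,\qquad k=1,\dots,n.
\end{equation}
Andersson, Witt Nystr\"om and Wulcan \cite[Theorem~1.3]{AWW} extended \eqref{def} and \eqref{abw} to the class $\G(\Omega)$ of psh functions such that $T_k$ and $uT_k$ have locally finite mass for $k\le n-1$. The sequences $\chi_j\circ(u-v)+v$ with $v$ smooth, which in general give a different limit, are treated in \cite{B19, AWW}, and mixed products in \cite{LSW}. In all these results the approximants are given by an explicit formula. In the opposite direction, Qin \cite{Q} has shown that under mere $L^1_{loc}$ convergence every positive measure can occur as a limit.

Here we replace the formula by two inequalities, and determine exactly how much room they may leave.

\begin{thm}\label{main}
Let $u$ be a negative psh function with analytic singularities, with $Z\ne\emptyset$ and $p=\operatorname{codim}Z$. Let $\chi_j\le\tchi_j$ be cutoff sequences and let $p<k\le n$. The following are equivalent:
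\begin{itemize}
\item[(i)] $(dd^cu_j)^k\to(dd^cu)^k$ in $U$ whenever $U\subset\Omega$ is open and $u_j$ are psh functions in $U$ with $\chi_j\circ u\le u_j\le\tchi_j\circ u$;
\item[(ii)] $\displaystyle\int_{-\infty}^{-1}(\tchi_j-\chi_j)^{k-p}\,d(\chi_j')^p\longrightarrow0$.
\end{itemize}
For $k\le p$, statement {\rm(i)} always holds.
\end{thm}

In (ii), $d(\chi')^p$ is the Stieltjes measure of the $p$th power of the right derivative. The case $\tchi_j=\chi_j$ is \eqref{abw}. For $\chi_j=\max(t,-j)$ the condition reads $\tchi_j(-j)+j\to0$. For
$$
\tchi_j=\max(t,-j),\qquad\chi_j=\max\big(t,\,-j+\ep_j(t+j),\,-j-M_j\big),\qquad0<\ep_j<1,
$$
it reads $M_j^{k-p}\ep_j^p\to0$. Thus the gap $M_j$ between the barriers may tend to infinity, at a rate that depends on $k$ and $p$.

There is also a sharp criterion for arbitrary barriers and general singularities. Put $u^t=\max(u,t)$, and let $\T(\Omega)$ be the set of psh functions for which
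$$
(dd^cu)^k:=\lim_{t\to-\infty}(dd^cu^t)^k
$$
exists for $k=1,\dots,n$. By its definition, no statement like \eqref{abw} can hold outside this class. It contains $\G(\Omega)$, where the limit is \eqref{def}, and it is in general larger, see Example~\ref{exT}.

\begin{thm}\label{gen}
Let $u\in\T(\Omega)$ be negative, let $\chi_j$ be a cutoff sequence, and let $v_j,w_j$ be locally bounded psh functions with $v_j\le\chi_j\circ u\le w_j$. The following are equivalent:
\begin{itemize}
\item[(i)] $(dd^cu_j)^k\to(dd^cu)^k$ in $U$ for $k=1,\dots,n$, whenever $U\subset\Omega$ is open and $u_j$ are psh functions in $U$ with $v_j\le u_j\le w_j$;
\item[(ii)] $(w_j-v_j)^{n-i}(dd^cv_j)^i\to0$ weakly for $i=0,\dots,n-1$.
\end{itemize}
\end{thm}

With $v_j=w_j$ we get back \cite[Theorem~1.3]{AWW}. Both theorems are local, so they also hold on manifolds. Theorem~\ref{gen} is a counterpart, for moving barriers, of B\l ocki's characterization \cite{B04, B06} of the domain of definition of the Monge-Amp\`ere operator, and the proof adapts his method. The next consequence contains both \eqref{abw} and the Bedford-Taylor theorem on decreasing sequences.

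\begin{cor}\label{equi}
Let $u\in\G(\Omega)$, and let $u_j$ be negative psh functions decreasing to $u$, with $u_1\le u+M$ for a constant $M$. Then $(dd^c(\chi_j\circ u_j))^k\to(dd^cu)^k$ for all $k$ and every cutoff sequence $\chi_j$.
\end{cor}

Our last theorem concerns the approximation of Demailly \cite{D92}. For $\Omega$ bounded and pseudoconvex, let
\begin{equation}\label{dem}
u_m=\frac1{2m}\log K_m,\qquad
K_m=\sup\Big\{|h|^2:\ h\in\Ok(\Omega),\ \int_\Omega|h|^2e^{-2mu}d\lambda\le1\Big\}.
\end{equation}
These functions have analytic singularities, so \eqref{def} applies to them. It is asked in \cite[Section~6]{ABW} whether $(dd^cu_m)^k$ converges when $u$ has analytic singularities, and whether the limit could serve as a definition for more general $u$. Related results are known for isolated singularities \cite{R} and, for line bundles, in degrees up to the codimension of the singular set \cite{CM}.

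\begin{thm}\label{berg}
Let $u$ be a psh function with analytic singularities in a bounded pseudoconvex domain. Then $(dd^cu_m)^k\to(dd^cu)^k$ for $k=1,\dots,n$.
\end{thm}

Here $c$ may be irrational and $b$ discontinuous. The boundedness of $b$ cannot be relaxed to any growth condition: Example~\ref{exosc} shows that both \eqref{abw} and Theorem~\ref{berg} then fail, because the currents have no limit. So the second part of the question has a negative answer in general. Theorem~\ref{berg} is also false in $\G(\Omega)$, see Example~\ref{exG}.

Section~\ref{sest} contains the basic estimates. Theorem~\ref{gen} and its corollary are proved in Section~\ref{sgen}, Theorem~\ref{main} in Section~\ref{san}, and Theorem~\ref{berg} in Section~\ref{sberg}. The examples are collected in Section~\ref{sex}.

\section{Estimates for differences of Monge-Amp\`ere currents}\label{sest}

We normalize $d^c$ so that $dd^c\log|z_1|=[z_1=0]$, and put $\beta=dd^c|z|^2$. Throughout, $B=\{\rho<0\}$ is a ball, $\rho=|z-z_0|^2-r^2$, and $sB$ is the concentric open ball of radius $sr$. We use freely the Bedford-Taylor calculus \cite{BT2, BT3} for locally bounded psh functions: convergence theorems, integration by parts and plurifine locality.

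For locally bounded psh functions $v\le w$ set
$$
I_k(v,w;A)=\sum_{i=0}^{k-1}\int_A(w-v)^{k-i}(dd^cv)^i\w\beta^{n-i}.
$$
If $h=w-v$, $q\ge1$ is an integer, and $S$ is a product of $n-1$ currents $dd^c\psi$ with $\psi$ locally bounded and psh, then
\begin{equation}\label{chain}
(q+1)\,h^q\,dd^ch\w S\le dd^ch^{q+1}\w S.
\end{equation}
This is clear for smooth functions and follows in general by regularization.

\begin{lma}\label{upper}
Let $\xi$ be a test form supported in the interior of a compact set $K$. There is a constant $C$, independent of $v\le w$, such that
$$
\Big|\int\xi\w\big((dd^cw)^k-(dd^cv)^k\big)\Big|\le C\,I_k(v,w;K).
$$
\end{lma}

\begin{proof}
The integral equals $\sum_{l=0}^{k-1}\int h\,dd^c\xi\w(dd^cw)^l\w(dd^cv)^{k-1-l}$. We bound it by replacing $dd^c\xi$ with $C\eta\beta^{n-k+1}$, where $\eta\ge0$ is a test function. By \eqref{chain},
$$
\int\eta h^q\,dd^cw\w S\le\int\eta h^q\,dd^cv\w S+C\int\eta'h^{q+1}\beta\w S,
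$$
where $\eta'\ge0$ is a test function with slightly larger support. In this way each factor $dd^cw$ in turn is replaced by $dd^cv$ or by $h\beta$. After $l$ steps only terms of $I_k$ remain.
\end{proof}

\begin{lma}\label{lower}
Let $\phi,w$ be bounded psh functions near $\overline B$. Suppose that $\phi\le w$ in $B$ and that $w-\phi$ tends to $0$ at $\partial B$ from inside. Then
$$
I_k(\phi,w;B)\le C\int_B(-\rho)\big((dd^c\phi)^k-(dd^cw)^k\big)\w\beta^{n-k},
$$
where $C$ depends only on $n$ and $r$.
\end{lma}

\begin{proof}
Let $w_\ep=\max(\phi,w-\ep)$. Then $h=w_\ep-\phi$ has compact support in $B$, and integration by parts gives
$$
\int_B(-\rho)\big((dd^c\phi)^k-(dd^cw_\ep)^k\big)\w\beta^{n-k}\ge\int_Bh\,(dd^c\phi)^{k-1}\w\beta^{n-k+1}.
$$
By \eqref{chain}, and since $dd^ch\ge-dd^c\phi$,
$$
\int_Bh^{q+1}\beta\w S=\int_B\rho\,dd^ch^{q+1}\w S\le(q+1)r^2\int_Bh^q\,dd^c\phi\w S.
$$
Thus every term of $I_k(\phi,w_\ep;B)$ is controlled by the one with $i=k-1$, and the lemma holds for $w_\ep$. As $\ep\to0$, $w_\ep$ increases uniformly to $w$ in $B$. We conclude by monotone convergence on the left and lower semicontinuity of $\int_B(-\rho)(dd^cw_\ep)^k\w\beta^{n-k}$ on the right.
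\end{proof}

In top degree Lemma~\ref{upper} has a converse.

\begin{prop}\label{extremal}
There is a test function $\xi$ in $B$ with the following property. For all bounded psh functions $v\le w$ near $\overline B$ there is a psh function $\phi$ in $B$ with $v\le\phi\le w$ and
$$
I_n(v,w;\tfrac12B)\le\int\xi\big((dd^c\phi)^n-(dd^cw)^n\big).
$$
\end{prop}

\begin{proof}
Suppose first that $v$ and $w$ are smooth. Let $\phi$ be the largest psh function in $B$ with $\phi\le w$ in $B$ and $\phi\le v$ in $\frac12B$. Then $v\le\phi\le w$, and $\phi=v$ in $\frac12B$. Moreover $\phi\ge w+M\rho$ for large $M$. Hence $\phi$, extended by $w+M\rho$ outside $B$, satisfies the assumptions of Lemma~\ref{lower}.

We claim that $(dd^c\phi)^n\le(dd^cw)^n$ in $B\setminus\frac12\overline B$. In the open subset where $\phi<w$, the left side vanishes by balayage. Where $\phi=w$, the claim follows from the standard inequality $(dd^c\max(\phi,w))^n\ge\1_{\{\phi\ge w\}}(dd^c\phi)^n$. Therefore Lemma~\ref{lower} gives the result with $\xi=-C\eta\rho$, where $0\le\eta\le1$ is a test function in $B$ equal to $1$ on $\frac12\overline B$.

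In general, apply this to the standard regularizations of $v$ and $w$. The corresponding envelopes decrease to a psh function $\phi$ between $v$ and $w$. The inequality passes to the limit because $\frac12B$ is open.
\end{proof}

\section{The case of general singularities}\label{sgen}

Let $u$ be a negative psh function. Working locally, we may assume that $u<-a<0$, and we write $J=(-\infty,-a]$. The non-pluripolar powers $T_k$ are carried by $\{u>-\infty\}$ and agree with $(dd^cu^t)^k$ on $\{u>t\}$. By plurifine locality, if $t=\max t_l$, then
\begin{equation}\label{mixed}
dd^cu^{t_1}\w\dots\w dd^cu^{t_k}=dd^c\big((u^t-t)T_{k-1}\big)=(dd^cu^t)^k.
\end{equation}
A bounded nondecreasing convex $\chi$ satisfies $\chi\circ u=\chi(-\infty)+\int_J(u^t-t)\,d\chi'(t)$. The image of the measure $(d\chi')^{\otimes k}$ under the maximum function is $d(\chi')^k$. Hence, by \eqref{mixed} and Fubini's theorem,
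\begin{equation}\label{avg}
\big(dd^c(\chi\circ u)\big)^k=\int_J(dd^cu^t)^k\,d(\chi')^k(t),\qquad k\ge1;
\end{equation}
cf.\ the computations in \cite[Section~3]{ABW} and \cite{AWW}. For a cutoff sequence, $\chi_j'\to1$ locally uniformly. So the total mass of $d(\chi_j')^k$ on $J$ tends to $1$, while its mass on each bounded interval tends to $0$. It follows that \eqref{abw} holds for every $u\in\T(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{gen}]
Assume (i), and let $B\Subset\Omega$. Proposition~\ref{extremal} gives $\phi_j$ between $v_j$ and $w_j$ in $B$. Since $(dd^c\phi_j)^n$ and $(dd^cw_j)^n$ have the same limit, $I_n(v_j,w_j;\frac12B)\to0$. This is (ii).

Assume (ii). We prove (i) by induction on $k$. The cases of lower degree show that $(dd^cv_j)^i$ has locally uniformly bounded mass for $i<k$. By H\"older's inequality, $I_k(v_j,w_j;K)\to0$ for each compact $K$. Now $I_k$ is increasing in its second argument. So Lemma~\ref{upper} shows that both $(dd^cu_j)^k$ and $(dd^c(\chi_j\circ u))^k$ differ from $(dd^cv_j)^k$ by currents that tend to $0$, and (i) follows from \eqref{abw}.
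\end{proof}

\begin{proof}[Proof of Corollary~\ref{equi}]
We verify (ii) of Theorem~\ref{gen} for $v_j=\chi_j\circ u$ and $w_j=\chi_j\circ u_j$ on $\frac12B$, where $B\Subset\Omega$. On $\{u>-\infty\}$ the functions $b_j=u_j-u\in[0,M]$ decrease to $0$, and $w_j-v_j\le Cb_j$ in $B$. This settles $i=0$. For $1\le i\le n-1$ put $\mu_t=(dd^cu^t)^i\w\beta^{n-i}$. These measures have uniformly bounded mass on $B$. By \eqref{avg} it is therefore enough to prove that
\begin{equation}\label{unif}
\lim_{s\to-\infty}\ \limsup_{j\to\infty}\ \sup_{t\le s}\int_{\frac12B}b_j\,d\mu_t=0.
\end{equation}

Let $\gamma\le0$ be smooth, equal to $0$ on $\frac12B$ and less than $-M$ near $\partial B$. Fix $t\le s<0$, $\ep>0$ and $\tau<\min(t,-M/\ep)$, and put
$$
g=\max\big(u_j^\tau+\ep u^\tau+\gamma,\,u^\tau\big)-u^\tau,\qquad S=(dd^cu^\tau)^{i-1}\w\beta^{n-i}.
$$
Then $g=(b_j+\ep u+\gamma)_+$ has compact support in $B$. It vanishes in the open set $\{u<-M/\ep\}$, which contains $\{u\le\tau\}$. Since $dd^cg\ge-dd^cu^\tau-C\beta$, it follows that
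$$
dd^cg\w S\ge-\nu,\qquad\nu:=T_i\w\beta^{n-i}+C\,T_{i-1}\w\beta^{n-i+1}.
$$
By \eqref{mixed} and integration by parts,
$$
\int_Bg\,(d\mu_t-d\mu_s)=-\int_B(u^s-u^t)\,dd^cg\w S\le\int_{B\cap\{u<s\}}|u|\,d\nu.
$$
Letting $\ep\to0$ we get
$$
\int_{\frac12B}b_j\,d\mu_t\le\int_Bb_j\,d\mu_s+\int_{B\cap\{u<s\}}|u|\,d\nu.
$$
The first term on the right tends to $0$ as $j\to\infty$. The second tends to $0$ as $s\to-\infty$, since $u\in\G(\Omega)$. This proves \eqref{unif}.
\end{proof}

\section{The case of analytic singularities}\label{san}

In this section we prove Theorem~\ref{main}. We keep the notation of Section~\ref{sgen}, drop the index $j$ from $\chi_j$ and $\tchi_j$, and put $h=\tchi-\chi$. Then $h\to0$ locally uniformly, and for large $j$ we have $0\le h(t)\le|t|$ and $\chi',\tchi'\le2$ on $J$. For $q=k-p\ge1$, condition (ii) is equivalent to
$$
e_j:=\int_Jh^q\,d(\chi')^p\longrightarrow0.
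$$
For $0<s\le\chi'(-a)$ let $t_s=\inf\{t:\chi'(t)\ge s\}$. Then $\chi$ has a supporting line of slope $s$ at $t_s$, and $d(\chi')^p$ on $J$ is the image of $d(s^p)$ under $s\mapsto t_s$.

For $i\ge1$ write $(dd^cu^t)^i=\1_{\{u>t\}}T_i+\sigma_i^t$, where $\sigma_i^t\ge0$ is carried by $\{u=t\}$. Fix a small closed ball $K$ and let $m_i(t)=\int_K\sigma_i^t\w\beta^{n-i}$. This is a bounded function on $J$. By \eqref{avg}, the $i$th term of $I_k(\chi\circ u,\tchi\circ u;K)$ is
\begin{equation}\label{split}
\int_Jh^{k-i}m_i\,d(\chi')^i+\int_Kh(u)^{k-i}\chi_-'(u)^i\,T_i\w\beta^{n-i},
\end{equation}
where $\chi'_-$ is the left derivative. For $i=0$ only the second integral occurs.

\begin{lma}\label{decay}
If $i<p$, then $\int_{K\cap\{u<t+2\}}(dd^cu^t)^i\w\beta^{n-i}$ decays exponentially as $t\to-\infty$.
\end{lma}

\begin{proof}
It suffices to work near a point of $Z$. In generic unitary coordinates, every coordinate projection $\Pi$ onto $\C^{n-i}$ is finite on the germ of $Z$. Since $\dim Z<n-i$, the image lies in a hypersurface $\{g=0\}$, and a power of $|g\circ\Pi|$ is bounded by $C|F|$. So $\{u<t+2\}$ projects into a set $\{|g|<Ce^{\ep t}\}$, whose volume is exponentially small. On each fiber of $\Pi$ the mass of $(dd^cu^t)^i$ is $O(|t|^i)$ by the Chern-Levine-Nirenberg inequality. Finally, $\beta^{n-i}$ is a multiple of the sum of the forms $\Pi^*d\lambda$. The lemma follows from Fubini's theorem, applied to regularizations of $u^t$.
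\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, sufficiency]
By Lemma~\ref{upper} and \eqref{abw}, it is enough to show that \eqref{split} tends to $0$ for all $i<k$.

Let $i<p$. By Lemma~\ref{decay}, $m_i$ decays exponentially and all powers of $|u|$ are integrable against $T_i$ on $K$. Since $h\le|t|$ and $h\to0$ locally uniformly, both integrals tend to $0$. This proves the assertion for $k\le p$.

Let $p\le i<k$ and assume $e_j\to0$. Since $d(\chi')^i\le C\,d(\chi')^p$ and $1\le k-i\le q$, the first integral in \eqref{split} tends to $0$ by H\"older's inequality. To treat the second, let $t\in J$ be a point where $\chi$ and $\tchi$ are differentiable and $h'(t)<0$. If $\tchi'(t)<s<\chi'(t)$, then $t_s\le t$ and
$$
\chi(t_s)\le\chi(t)-s(t-t_s),\qquad\tchi(t_s)\ge\tchi(t)-s(t-t_s),
$$
so that $h(t_s)\ge h(t)$. Hence, at the point $t$,
$$
e_j\ge h^q\big((\chi')^p-(\tchi')^p\big)\ge-h^qh'(\chi')^{p-1}.
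$$
The inequality between the outer terms is trivial where $h'\ge0$. Integrating it over $[t,-a]$, and using that $\chi'$ is nondecreasing, we obtain
$$
\chi'(t)^{p-1}h(t)^{q+1}\le2^{p-1}h(-a)^{q+1}+(q+1)e_j|t|,\qquad t\in J.
$$
Thus $h^{k-i}(\chi')^i\le C|t|$ on $J$, uniformly in $j$. Since $uT_i$ has locally finite mass, the second integral tends to $0$ by dominated convergence.
\end{proof}

For the converse we interpolate the Legendre transforms of the two barriers. The use of the midpoint in the last step is borrowed from Darvas \cite{Da}.

\begin{proof}[Proof of Theorem~\ref{main}, necessity]
Center $B$ at a point of a component of $Z$ of codimension $p$, with $2B\Subset\Omega$ and $u<-a$ in $2B$, and take $K=\frac14\overline B$. The currents $\sigma_p^t$ tend to $\1_Z(dd^cu)^p$. By King's formula \cite{AW}, this is a combination with positive coefficients of the components of $Z$ of codimension $p$. Hence
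\begin{equation}\label{flux}
\liminf_{t\to-\infty}m_p(t)>0.
\end{equation}

For $s\ge0$ let $\ell_s$ and $\widetilde\ell_s$ be the largest affine functions of slope $s$ lying below $\chi$ and $\tchi$, respectively, on $J$. Their difference is a constant $\Gamma(s)\in[0,\sup h]$. Put
$$
\gamma(t,\tau)=\sup_{s\ge0}\big(\ell_s(t)+\tau\Gamma(s)\big),\qquad t\in J,\quad0\le\tau\le1.
$$
This function is convex, nondecreasing in each variable, and, for fixed $j$, uniformly Lipschitz in $\tau$. Moreover $\gamma(t,0)=\chi(t)$ and $\gamma(t,\tau)\le\tchi(t)$. Therefore
$$
\phi_j=\gamma\Big(u,\tfrac12\big(|z-z_0|/r-\tfrac12\big)_+\Big)\qquad\text{and}\qquad w_j=\gamma\big(u,\tfrac14\big)
$$
are psh in $2B$, lie between the barriers, and satisfy the assumptions of Lemma~\ref{lower}. By (i), tested against $(-\rho)_+\beta^{n-k}$, we get $I_k(\phi_j,w_j;B)\to0$. In $\frac12B$ we have $\phi_j=\chi\circ u$, so the term with $i=p$ gives
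$$
\int_J\big(\gamma(t,\tfrac14)-\chi(t)\big)^qm_p(t)\,d(\chi')^p\longrightarrow0.
$$
The factor $m_p$ can be dropped, by \eqref{flux} and the locally uniform convergence $h\to0$. Now $\gamma(t_s,\frac14)-\chi(t_s)\ge\frac14\Gamma(s)$ for $0<s\le\chi'(-a)$. For larger $s$ we have $\ell_s(-a)=\chi(-a)$, and so $\Gamma(s)\le h(-a)$. Consequently
$$
\int_0^2\Gamma(s)^q\,d(s^p)\longrightarrow0.
$$

Let $\kappa=(\chi+\tchi)/2$. If $\kappa$ has a supporting line of slope $s$ at $t\in J$, then $\widetilde\ell_s(t)\ge\kappa(t)$ and $\ell_s(t)\le\chi(t)$, so $\Gamma(s)\ge h(t)/2$. Also $d(\chi')^p\le2^p\,d(\kappa')^p$, because $(\chi'+\tchi')^p-(\chi')^p$ is nondecreasing. Hence
\[
e_j\le2^p\int_Jh^q\,d(\kappa')^p\le2^{p+q}\int_0^2\Gamma(s)^q\,d(s^p)\longrightarrow0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{berg}}\label{sberg}

We use three $L^2$ theorems for a psh function $\phi$ on a bounded pseudoconvex domain $V$.
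\begin{itemize}
\item[(OT)] \cite{OT}: If $\phi(x)>-\infty$, there is $g\in\Ok(V)$ with $g(x)=1$ and $\int|g|^2e^{-\phi}\le C_Ve^{-\phi(x)}$.
\item[(H)] \cite{H, D82}: If $\alpha$ is a $\bar\partial$-closed $(0,1)$-form and $i\bar\alpha\w\alpha\le Q\,i\partial\bar\partial\phi$, with $Q\ge0$ locally bounded, then $\bar\partial g=\alpha$ has a solution with $\int|g|^2e^{-\phi}\le\int Qe^{-\phi}$.
\item[(S)] \cite{Sk}: Let $F$ be holomorphic in $V$, put $\|h\|_{r,V}^2=\int_V|h|^2|F|^{-2r}$, and let $r\ge2n$. Each holomorphic $h$ with $\|h\|_{r+1,V}<\infty$ is a sum $\sum f_ih_i$ with $h_i\in\Ok(V)$ and $\sum\|h_i\|_{r,V}^2\le2\|h\|_{r+1,V}^2$.
\end{itemize}
Applying (H) with $\phi=2mu+|z|^2+2n\log|z-x|$ gives the usual \emph{localization}: on compact subsets of a ball $V\subset\Omega$, the kernels $K_m$ of $V$ and of $\Omega$ are comparable, uniformly in $m$.

We also note a consequence of Lemma~\ref{upper} and dominated convergence. If $v_m$ and $v$ are locally uniformly bounded psh functions, then
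\begin{equation}\label{easy}
v_m\ge v-C/m\ \text{ and }\ v_m\to v\text{ pointwise}\quad\Longrightarrow\quad(dd^cv_m)^k\to(dd^cv)^k.
\end{equation}
By \cite[Proposition~3.1]{D92} this applies to $u_m$ and $u$ outside $Z$. So we fix $z_0\in Z$ and a ball $B\Subset\Omega$ centered at $z_0$ such that \eqref{as} holds near $\overline B$.

The first step describes $u_m$ up to an error bounded independently of $m$. For irrational $c$, the number $mc$ can come extremely close to a jumping number of the multiplier ideals of $F$. This is why the coefficients $\lambda_{l,m}$ below are needed. Skoda's theorem is applied to Demailly's approximation also in \cite{P}, and our filtration is akin to the one by adjoint ideals in \cite{Ch}.

\begin{lma}\label{structure}
Let $d_m=\lfloor mc\rfloor-2n$. The large integers $m$ can be split into finitely many classes so that, for $m$ in a given class,
\begin{equation}\label{form}
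u_m=\frac{d_m}m\log|F|+\frac1{2m}\log\sum_{l=1}^L\lambda_{l,m}|g_l|^2+O(1)
\end{equation}
in a fixed neighborhood of $z_0$. Here $\lambda_{l,m}>0$, and neither the holomorphic functions $g_l\not\equiv0$ nor the bound $O(1)$ depend on $m$.
\end{lma}

\begin{proof}
Let $K^r$ be the Bergman kernel function of the norm $\|\cdot\|_{r,B}$. By localization and the boundedness of $b$, $u_m=\frac1{2m}\log K^{mc}+O(1)$ on $\frac12B$. For $r\ge2n$ we have
$$
|F|^2K^r\le K^{r+1}\le2|F|^2K^r.
$$
The first inequality comes from multiplying by $\sum e_if_i$ with $|e|=1$, and the second from (S). It therefore suffices to prove that $K^r\asymp\sum\lambda_l(r)|g_l|^2$ near $z_0$, uniformly for $r$ in each of finitely many sets covering $[2n,2n+1]$.

Let $\mu\colon Y\to W$ be a log resolution of the ideal $(F)$ over a ball $W\Supset B$. Let $E_1,\dots,E_s$ be the components of $\mu^{-1}Z$, and let $a_i$ be the order of $\mu^*F$ along $E_i$. Write $ra_i=q_i+1-\delta_i$ with $q_i\in\mathbb Z$ and $0<\delta_i\le1$. For $I\subset\{1,\dots,s\}$ put $E_I=\bigcap_{i\in I}E_i$ and $\delta_I=\prod_{i\in I}\delta_i$, with $E_\emptyset=Y$. List all the subsets as $I_1,\dots,I_M$ so that
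$$
\delta_{I_1}\le\dots\le\delta_{I_M},\qquad I_M=\emptyset.
$$
There are finitely many possibilities for the $q_i$ and this list, and we fix one.

Let $\Lk=K_Y\otimes\Ok(-\sum q_iE_i)$, with any smooth metric. Let $\J_l$ be the sheaf of functions $h$ such that $\widehat h=\mu^*(h\,dz)$ is a section of $\Lk$ and vanishes, as such, on $E_{I_1},\dots,E_{I_{l-1}}$. These ideals are coherent by Grauert's theorem. Every $h$ of finite norm lies in $\J_1$, and $\J_{M+1}=0$. Let the tuple $G_l$ generate $\J_l$ near $\overline B$.

In a unit coordinate polydisc adapted to the $E_i$, write $\widehat h=x^q\sum c_\alpha x^\alpha\,dx$. The contribution of this polydisc to the squared norm of $h$ is comparable to
$$
\sum_\alpha|c_\alpha|^2\prod_i(\alpha_i+\delta_i)^{-1},
$$
where $\delta_i=1$ for coordinates that do not define a divisor. Keeping only the terms with $\alpha_i=0$ for $i\in I$, we see that for $V'\Subset V$
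\begin{equation}\label{res}
\sup_{E_I\cap\mu^{-1}V'}|\widehat h|^2\le C\delta_I\|h\|_{r,V}^2.
\end{equation}
If $h\in\J_l$ and $c_\alpha\ne0$, then the set $I$ of divisor indices with $\alpha_i=0$ is not among $I_1,\dots,I_{l-1}$, and so $\delta_I\ge\delta_{I_l}$. Hence
\begin{equation}\label{gens}
\|G_l\|_{r,B}^2\le C/\delta_{I_l}.
\end{equation}
In particular $\sum\delta_{I_l}|G_l|^2\le CK^r$.

For the reverse inequality, let $V''\Subset V'\Subset V\subset B$ be balls centered at $z_0$, and let $h\in\J_l(V)$ satisfy $\|h\|_{r,V}\le1$. Consider the map of Fr\'echet spaces
$$
\Ok(V')^{N_l}\longrightarrow H^0(E_{I_l}\cap\mu^{-1}V',\Lk),\qquad A\longmapsto\widehat{A\cdot G_l}\big|_{E_{I_l}},
$$
where $N_l$ is the length of $G_l$. It does not depend on $r$. By Cartan's Theorem~B its range contains $\widehat h|_{E_{I_l}}$, and it is the space of sections of a coherent subsheaf of the coherent sheaf $\mu_*(\Lk|_{E_{I_l}})$. So the range is closed. By the open mapping theorem and \eqref{res}, there is an $A$ with $h-A\cdot G_l\in\J_{l+1}(V')$ and $|A|^2\le C\delta_{I_l}$ on $V''$. By \eqref{gens}, $\|h-A\cdot G_l\|_{r,V''}\le C$, so the step can be repeated.

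After $M$ steps, each $h$ with $\|h\|_{r,B}\le1$ has been written on a fixed ball as $\sum A_l\cdot G_l$ with $|A_l|^2\le C\delta_{I_l}$. Thus $K^r\le C\sum\delta_{I_l}|G_l|^2$ there.
\end{proof}

From now on $m$ runs through one class. Let $U$ be a small ball around $z_0$. By Hironaka's theorem there is a modification $\pi\colon X\to U$ that makes $(F)$ and $(g_1,\dots,g_L)$ principal, such that
$$
\Sigma=\pi^{-1}\big(Z\cup\{g_1\cdots g_L=0\}\big)
$$
is a simple normal crossing divisor and $\pi$ is biholomorphic outside $\Sigma$. Let $D$ and $D'$ be the divisors of the two ideals, with local equations $f$ and $g$. Then
$$
\pi^*u=c\log|f|+v,\qquad\pi^*u_m=\frac{d_m}m\log|f|+\frac1m\log|g|+v_m,
$$
where $v$ and $v_m$ are locally bounded and psh. Put $F'=\pi^*F/f$ and $\theta=dd^c\log|F'|$. By \eqref{form},
\begin{equation}\label{vm}
v_m=\frac{d_m}m\log|F'|+\frac1m\psi_m+b_m,\qquad\psi_m=\frac12\log\sum_l\lambda_{l,m}|\pi^*g_l/g|^2,
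\end{equation}
where the $b_m$ are globally defined and uniformly bounded. By \cite[Section~4]{ABW},
\begin{equation}\label{push}
\begin{split}
(dd^cu)^k&=\pi_*\big((dd^cv)^k+c[D]\w(dd^cv)^{k-1}\big),\\
(dd^cu_m)^k&=\pi_*\Big((dd^cv_m)^k+\tfrac1m\big(d_m[D]+[D']\big)\w(dd^cv_m)^{k-1}\Big).
\end{split}
\end{equation}

To exclude concentration of mass we use a variant of \cite[Lemma~2.2]{ABW}. Let $\phi,w$ and $\psi\le0$ be bounded psh functions near a closed ball $\overline B$ of dimension $d$, with $|\phi-w|\le M$. Then
\begin{equation}\label{comp}
\int_{\frac12B}(-\psi)(dd^cw)^i\w\beta^{d-i}\le\int_B(-\psi)(dd^c\phi+C\beta)^i\w\beta^{d-i},
\end{equation}
where $C$ depends only on $M$ and the radius. Indeed, put $\phi_0=\phi+C\rho$ and $\phi_1=\max(\phi_0,w-M-1)$. Then $\phi_1=\phi_0$ near $\partial B$, and $\phi_1=w-M-1$ in $\frac12B$ if $C$ is large. Integration by parts gives $\int_B\psi\big((dd^c\phi_1)^i-(dd^c\phi_0)^i\big)\w\beta^{d-i}\ge0$, which implies \eqref{comp}.

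\begin{lma}\label{tight}
Let $Y$ be $X$ or a component of $\Sigma$. For each $i$, the currents $(dd^c\psi_m|_Y)^i$ and $(dd^cv_m|_Y)^i$ have locally uniformly bounded mass. No cluster point of the second sequence charges a proper analytic subset of $Y$.
\end{lma}

\begin{proof}
In local coordinates adapted to $\Sigma$, each $\pi^*g_l/g$ is a unit times a monomial $x^{\alpha_l}$, and one of these monomials is $1$. Thus $\psi_m=\psi'_m+O(1)$ uniformly, where $\psi_m'=\frac12\log\sum\lambda_{l,m}|x^{\alpha_l}|^2$. The manifold $Y$ corresponds to a coordinate subspace $\C^d$. On all of $\C^d$, $\psi'_m$ is smooth, psh and at most $A\log(1+|x|)+C_m$, with $A=\max|\alpha_l|$. So the mass of $(dd^c\psi'_m)^i$ on $\C^d$ with respect to the Fubini-Study form is at most $A^i$. The mass bounds now follow from \eqref{comp} with $\psi=-1$, applied to the pairs $(\psi_m',\psi_m)$ and $(\psi'_m/m,v_m)$.

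Let $H\not\equiv0$ be holomorphic near a small closed ball $\overline B\subset Y$, with $|H|\le1$. Apply \eqref{comp} to the second pair with $\psi=\max(\log|H|,-R)$. If $\Lambda$ is the trace measure of a cluster point, we get
$$
R\,\Lambda\big(\{H=0\}\cap\tfrac12B\big)\le C\int_B\big|\log|H|\big|\,\beta^d.
$$
Let $R\to\infty$.
\end{proof}

We know that $(dd^cv_m)^k\to(dd^cv)^k$ outside $\Sigma$. By Lemma~\ref{tight} this holds on all of $X$, and the term with $D'$ in \eqref{push} tends to $0$. Since $d_m/m\to c$, it remains to prove that
\begin{equation}\label{goal}
\pi_*\big([E]\w(dd^cv_m)^{k-1}\big)\longrightarrow\pi_*\big([E]\w(dd^cv)^{k-1}\big)
\end{equation}
for each component $E$ of $D$. Consider the map $\Phi=(\pi,[F'])\colon X\to U\times\Pk^{N-1}$.

Suppose that $x_0\in E$ is a smooth point of $\Sigma$ at which $\Phi|_E$ is an immersion. The fiber of $\Phi$ through $x_0$ lies in the support of $D$, so $x_0$ is isolated in it. Choose coordinates $y$ centered at $x_0$, defined near the closed unit polydisc $\overline P$, such that $\overline P$ meets this fiber only at $x_0$ and $\Sigma$ only in $E=\{y_1=0\}$. We may take $f=y_1^a$. Write $mca=q+1-\delta$ with $q\in\mathbb Z$ and $0<\delta\le1$. For $h$ as in \eqref{dem} we have $\pi^*(h\,dz)=y_1^q\,\widehat h\,dy$, where $\widehat h$ is holomorphic and
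$$
\int_P|\widehat h|^2|y_1|^{2\delta-2}e^{-2mv}\,d\lambda\le1.
$$
Let $\widehat K_m$ be the supremum of these $|\widehat h|^2$.

\begin{lma}\label{trace}
For $x\in E$ near $x_0$, small $\ep>0$ and large $m$,
$$
C^{-1}e^{2mv(x)}\le\widehat K_m(x)/\delta\le C_\ep\exp\Big(2m\sup_{|y-x|<\ep}v(y)\Big),
$$
with constants independent of $m$ and $x$.
\end{lma}

\begin{proof}
The upper bound is the submean value inequality for the weight $|y_1|^{2\delta-2}$, whose integral over $|y_1|<\ep$ is at least $\pi\ep^2/\delta$.

For the lower bound let $\nu=\lceil1/\delta\rceil\le2/\delta$. Apply (OT) in $P$ at the point $x$, with the weight $2mv(\zeta^\nu,y_2,\dots,y_n)$, and average the resulting function over the rotations of $\zeta$ by $\nu$th roots of unity. The average is a holomorphic function $g_0$ of $y_1=\zeta^\nu,y_2,\dots,y_n$. A change of variables gives
\begin{equation}\label{local}
g_0(x)=1,\qquad\int_P|g_0|^2|y_1|^{2\delta-2}e^{-2mv}\le\int_P|g_0|^2|y_1|^{2/\nu-2}e^{-2mv}\le\frac C\delta e^{-2mv(x)}.
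\end{equation}

By localization it suffices to correct $g_0$ to a function on $U$. Put
$$
s_x=|\pi-\pi(x)|^2+\frac{|F'\w F'(x)|^2}{|F'|^2|F'(x)|^2}.
$$
This is a smooth bounded function on $X$ that vanishes exactly on the fiber of $\Phi$ through $x$. We have $s_x\le C|y-x|^2$ in $P$. Moreover $dd^c\log s_x\ge-2\theta$, and hence $dd^cs_x\ge-C\theta$. For a large constant $A$ define $\tau=\max(1+|y|^2,As_{x_0})$ in $P$ and $\tau=As_{x_0}$ elsewhere. Then $\tau$ is bounded, $dd^c\tau\ge-C\theta$, and $\tau=1+|y|^2$ in a neighborhood $P'$ of $x_0$. Let $\eta$ be a test function in $P'$ that equals $1$ near $x_0$. For $x$ near $x_0$, $s_x$ is uniformly bounded below on the support of $\bar\partial\eta$.

Let $V$ be the complement in $U$ of a hypersurface containing $\pi(\Sigma)$. It is pseudoconvex, and we identify it with $\pi^{-1}V$. For a fixed large $m_0$ and $m\ge m_0$, the function
$$
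\phi=2(m-m_0)u+2m_0c\log|F|+\tau+n\log s_x=2mu+n\log s_x+O(1)
$$
is psh in $V$, and $dd^c\phi\ge dd^c|y|^2$ in $P'\cap V$. Define $h_0$ on $V$ by $\pi^*(h_0\,dz)=\eta\,y_1^qg_0\,dy$. By (H) and \eqref{local} there is an $h_1$ with $\bar\partial h_1=\bar\partial h_0$ and
$$
\int_V|h_1|^2s_x^{-n}e^{-2mu}\le\frac C\delta e^{-2mv(x)}.
$$
Then $h=h_0-h_1$ is holomorphic and square integrable, so it extends to $U$. It satisfies $\int_U|h|^2e^{-2mu}\le C\delta^{-1}e^{-2mv(x)}$. Finally $|\widehat h-g_0|^2|y-x|^{-2n}$ is integrable near $x$, so $\widehat h(x)=1$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{berg}]
Assume first that $\Phi|_E$ has rank $n-1$ somewhere. Then every $x_0\in E$ outside a proper analytic subset is as above. Near $x_0$, the functions $v_m$ and $\frac1{2m}\log(\widehat K_m/\delta)$ differ by a pluriharmonic function plus a multiple of $\log|y_1|$. This multiple is zero, because $v_m$ is locally bounded and $\widehat K_m$ is continuous and positive at $x_0$. By Lemma~\ref{trace} and the upper semicontinuity of $v$, we can apply \eqref{easy} on $E$. It gives $(dd^cv_m|_E)^{k-1}\to(dd^cv|_E)^{k-1}$ near $x_0$. By Lemma~\ref{tight} the convergence holds on all of $E$, and \eqref{goal} follows.

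Assume next that $\Phi|_E$ has rank less than $n-1$ everywhere, so that $(\theta+\pi^*\beta)^{n-1}=0$ on $E$. Put $\Theta_m=\theta+\pi^*\beta+\frac1mdd^c\psi_m$. Let $\eta\ge0$ be a test function in $U$ and $S$ a closed positive current of bidimension $(1,1)$ on $E$. Using \eqref{vm} and moving $dd^c$ from $b_m$ to $\pi^*\eta$, we get
$$
\int_E\pi^*\eta\,dd^cv_m\w S\le C\int_E\pi^*\eta'\,\Theta_m\w S
$$
for another test function $\eta'\ge0$. By iteration and Lemma~\ref{tight},
$$
\int_E\pi^*\eta\,(dd^cv_m)^{k-1}\w\pi^*\beta^{n-k}\le C\int_E\pi^*\eta''\,\Theta_m^{n-1}=O(1/m).
$$
So the left side of \eqref{goal} tends to $0$. The same argument applies to $v$, which differs from $c\log|F'|$ by a bounded global function, and shows that the right side is $0$.
\end{proof}

\section{Examples and concluding comments}\label{sex}

In the examples $\Delta$ is the unit disc, $x=\log|z_1|$ and $y=\log|z_2|$.

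\begin{ex}\label{exT}
Consider B\l ocki's function $u=-\sqrt{xy}$ on $\Omega=\Delta\times(\Delta\setminus\{0\})$, cf.\ \cite[Section~3]{ABW}. Since $|u|\,u_{xx}=|y|/(4|x|)$ is not integrable at $x=-\infty$, $u$ is not in $\G(\Omega)$. The gradient of $u$ takes its values on a hyperbola, and on $\{u=t\}$ it equals $\frac12(y/t,t/y)$. Computing the area of the corresponding sectors, one finds that $(dd^cu^t)^2$ is the torus invariant measure on $\{u=t\}$ whose image under $y$ is $dy/(2|y|)$. As $t\to-\infty$ it converges to a nonzero measure on $\{z_1=0\}$. Thus $u\in\T(\Omega)$.
\end{ex}

That truncations can fail to converge is known from \cite{AWW}. The next example shows that this happens arbitrarily close to $\log|z_1|$, and that Demailly's approximation fails as well.

\begin{ex}\label{exosc}
Take integers $m_1\ge2$ and $m_{l+1}\ge10m_l$. Let $\phi_l=0$ for even $l$ and $\phi_l=|z_2|^2$ for odd $l$. On $\Delta^2$ put
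$$
u=\log|z_1|+v,\qquad v=\sup_{l\ge1}\big(x/m_l+\phi_l-3l\big).
$$
Then $v$ is psh, and if $m_l$ grows fast enough, $v$ tends to $-\infty$ as slowly as we please when $z_1\to0$. For $-2m_l\le x\le-m_l/2$ the supremum is attained by the $l$th term. Since $|v-v(z_1,0)|\le1$, \eqref{comp} shows that the measures $(dd^cu^t)^2$ have locally uniformly bounded mass. For $t=-m_l-3l-1$, the set $\{u=t\}$ lies in the interior of the range just mentioned, and there $(dd^cu^t)^2=dd^cu^t\w dd^c\phi_l$. So along even and odd $l$, respectively, $(dd^cu^t)^2$ tends to
\begin{equation}\label{two}
T_2\qquad\text{and}\qquad T_2+[z_1=0]\w dd^c|z_2|^2.
\end{equation}

The approximants \eqref{dem} of $u$ are $u_m=\log|z_1|+v_m$, where the $v_m$ are the (smooth) approximants of $v$. Locally $v_m$ stays within a bounded distance of the approximants of $v(z_1,0)$ in $\Delta$, and $dd^cv(z_1,0)$ has no atom at $0$. Using \eqref{comp} with $\psi=\max(x/R,-1)$ and $R\to\infty$, we see that no cluster point of $(dd^cv_m)^2$ charges $\{z_1=0\}$. Hence $(dd^cv_m)^2\to T_2$.

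By rotation invariance, $e^{2mv_m(0,z_2)}$ is the Bergman kernel function of $\Delta$ for the weight $2\pi\int_{-\infty}^0e^{2x-2mv}dx$. For $m=m_l$ this weight is comparable to $me^{-2m(\phi_l-3l)}$; for the upper bound, estimate $v$ from below by the $l$th term when $x\ge-5m$ and by the next term when $x<-5m$. So $v_{m_l}(0,z_2)+3l-\phi_l\to0$ locally uniformly. Therefore
$$
(dd^cu_m)^2=(dd^cv_m)^2+[z_1=0]\w dd^cv_m
$$
also has both measures \eqref{two} as cluster points.
\end{ex}

\begin{ex}\label{exG}
Let $\phi$ be the logarithmic potential of an atomless probability measure on a compact polar subset of $\Delta$, and let $u=\phi(z_1)+|z_2|^2$. Then $T_1=dd^c|z_2|^2$, so $u\in\G(\Delta^2)$ and $(dd^cu)^2=dd^c\phi\w dd^c|z_2|^2\ne0$. Each $u_m$ is the sum of smooth approximants of $\phi(z_1)$ and of $|z_2|^2$. Hence $(dd^cu_m)^2\to2(dd^cu)^2$.
\end{ex}

Two questions are left open. We have no description of $\T(\Omega)$ other than its definition. Also, for general barriers and a single degree $k<n$, Lemma~\ref{upper} shows that the local condition $I_k(v_j,w_j;K)\to0$ is sufficient for continuity. We have proved that it is necessary only in the setting of Theorem~\ref{main}.

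\begin{thebibliography}{99}

\bibitem{ABW} {\sc M.\ Andersson, Z.\ B\l ocki, E.\ Wulcan}, {\sl On a Monge-Amp\`ere operator for plurisubharmonic functions with analytic singularities}, Indiana Univ.\ Math.\ J.\ 68 (2019), 1217--1231.

\bibitem{AWW} {\sc M.\ Andersson, D.\ Witt Nystr\"om, E.\ Wulcan}, {\sl Non-pluripolar energy and the complex Monge-Amp\`ere operator}, J.\ Reine Angew.\ Math.\ 792 (2022), 145--188.

\bibitem{AW} {\sc M.\ Andersson, E.\ Wulcan}, {\sl Green functions, Segre numbers, and King's formula}, Ann.\ Inst.\ Fourier 64 (2014), 2639--2657.

\bibitem{BT2} {\sc E.\ Bedford, B.A.\ Taylor}, {\sl A new capacity for plurisubharmonic functions}, Acta Math.\ 149 (1982), 1--40.

\bibitem{BT3} {\sc E.\ Bedford, B.A.\ Taylor}, {\sl Fine topology, \v Silov boundary, and $(dd^c)^n$}, J.\ Funct.\ Anal.\ 72 (1987), 225--251.

\bibitem{B04} {\sc Z.\ B\l ocki}, {\sl On the definition of the Monge-Amp\`ere operator in $\C^2$}, Math.\ Ann.\ 328 (2004), 415--423.

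\bibitem{B06} {\sc Z.\ B\l ocki}, {\sl The domain of definition of the complex Monge-Amp\`ere operator}, Amer.\ J.\ Math.\ 128 (2006), 519--530.

\bibitem{B19} {\sc Z.\ B\l ocki}, {\sl On the complex Monge-Amp\`ere operator for quasi-plurisubharmonic functions with analytic singularities}, Bull.\ Lond.\ Math.\ Soc.\ 51 (2019), 431--435.

\bibitem{Ch} {\sc T.O.M.\ Chan}, {\sl A new definition of analytic adjoint ideal sheaves via the residue functions of log-canonical measures I}, J.\ Geom.\ Anal.\ 33 (2023).

\bibitem{CM} {\sc D.\ Coman, G.\ Marinescu}, {\sl Equidistribution results for singular metrics on line bundles}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 48 (2015), 497--536.

\bibitem{Da} {\sc T.\ Darvas}, {\sl The Mabuchi geometry of finite energy classes}, Adv.\ Math.\ 285 (2015), 182--219.

\bibitem{D82} {\sc J.-P.\ Demailly}, {\sl Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 15 (1982), 457--511.

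\bibitem{D92} {\sc J.-P.\ Demailly}, {\sl Regularization of closed positive currents and intersection theory}, J.\ Algebraic Geom.\ 1 (1992), 361--409.

\bibitem{H} {\sc L.\ H\"ormander}, {\sl $L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math.\ 113 (1965), 89--152.

\bibitem{LSW} {\sc R.\ L\"ark\"ang, M.\ Sera, E.\ Wulcan}, {\sl On a mixed Monge-Amp\`ere operator for quasiplurisubharmonic functions with analytic singularities}, Bull.\ Lond.\ Math.\ Soc.\ 52 (2020), 77--93.

\bibitem{OT} {\sc T.\ Ohsawa, K.\ Takegoshi}, {\sl On the extension of $L^2$ holomorphic functions}, Math.\ Z.\ 195 (1987), 197--204.

\bibitem{P} {\sc D.\ Popovici}, {\sl Effective local finite generation of multiplier ideal sheaves}, arXiv:math/0603734.

\bibitem{Q} {\sc X.\ Qin}, {\sl Prescribed limits and cluster sets of complex Monge-Amp\`ere measures}, arXiv:2609.06568.

\bibitem{R} {\sc A.\ Rashkovskii}, {\sl Analytic approximations of plurisubharmonic singularities}, Math.\ Z.\ 275 (2013), 1217--1238.

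\bibitem{Sk} {\sc H.\ Skoda}, {\sl Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 5 (1972), 545--579.

\end{thebibliography}
\end{document}
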